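\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
\renewcommand{\P}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\S}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
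\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pretr}{\mathrm{pretr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hqe}{\mathrm{Hqe}}
\newcommand{\lperp}{{}^{\perp}}

\begin{document}
\title[A short proof of the Iyama--Solberg correspondence]{A short proof of the Iyama--Solberg correspondence for exact dg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Chen has classified the connective $d$-minimal Auslander--Gorenstein exact dg categories by $d$-precluster tilting triples. We give a short proof of this theorem. We show that one subcategory of the derived category is an extension product in two ways, and we recover both sides of the correspondence from it by an elementary lemma and its dual.
\end{abstract}

\maketitle

\section{Introduction}
Let $d\geq 1$ and let $\Gamma$ be an Artin algebra of dominant dimension at least $d+1$. One calls $\Gamma$ a {\em $d$-Auslander algebra} if its global dimension is at most $d+1$, and {\em $d$-minimal Auslander--Gorenstein} if its self-injective dimension is at most $d+1$. By theorems of Auslander \cite{Auslander71} and Iyama \cite{Iyama07}, the algebras of the first kind are the endomorphism algebras of $d$-cluster tilting modules. By a theorem of Iyama--Solberg \cite{IyamaSolberg18}, those of the second kind are the endomorphism algebras of $d$-precluster tilting modules.

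Chen extended both correspondences to exact dg categories \cite{Chen23a,Chen24a}. In the second one, the module is replaced by a {\em $d$-precluster tilting triple} of dg categories $\I\subseteq\P\subseteq\K$, cf.~Definition~\ref{def:triple}.

\begin{theorem}[Chen \cite{Chen24a}; Theorem~\ref{thm:main}]\label{intro:main}
For each $d\geq 0$, the following are in canonical bijection:
\begin{itemize}
\item[(1)] connective $d$-minimal Auslander--Gorenstein exact dg categories $\A$, up to equivalence;
\item[(2)] $d$-precluster tilting triples $(\K,\P,\I)$, up to equivalence.
\end{itemize}
The triple of $\A$ consists of the full dg subcategories of $\D^b_{dg}(\A)$ on the $(d+1)$-st syzygies, the projectives and the projective-injectives of $\A$. The exact dg category of a triple is the $\tau_{\leq 0}$-truncation of
\[
\B=(\K\ast\Sigma\K\ast\cdots\ast\Sigma^{d+1}\K)\cap\lperp\I\ \subseteq\ \pretr(\K).
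\]
\end{theorem}

The proof in \cite{Chen24a} transports projective-injective coresolutions from one object to another by means of octahedral diagrams and the Horseshoe Lemma. It contains five arguments of this kind (Proposition 2.5, Lemma 2.8 (b), (d), (e) and Proposition 2.11 in {\em loc.~cit.}), and it refers to \cite{Chen23a} for the stability of $\B$ under kernels of retractions. The same technique appears in Silberberg's recent study of $d$-Auslander categories \cite[Section 3]{Silberberg26}.

In this article, we replace these arguments by the equality
\begin{equation}\label{eq:key}
\K\ast\Sigma\K\ast\cdots\ast\Sigma^{d+1}\K\;=\;\A\ast\Sigma\I\ast\cdots\ast\Sigma^{d+1}\I
\end{equation}
in $\D^b(\A)$. It holds because each side is extension-closed and contains the factors of the other. The assumption on the dominant dimension enters only to place $\Sigma\P,\ldots,\Sigma^{d+1}\P$ in the right hand side. Up to kernels of retractions, Lemma~\ref{lem:product} recovers $\K$ from the left hand side, and its dual recovers $\A$ from the right hand side. The left $\I$-approximations required of a triple are read off from the first two factors on the right. No form of the Horseshoe Lemma is needed.

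Like \cite{Chen24a}, we rely on Chen's embedding theorem, which provides the category $\D^b_{dg}(\A)$ in the statement. We assume no result of \cite{Chen23a} or \cite{Chen24a}. Two short steps in Proposition~\ref{prop:triple} do follow these articles: the iteration of left approximations, and the comparison of derived categories by dimension shifting. The method of Lemma~\ref{lem:product} is familiar from silting theory \cite{AiharaIyama12}, Auslander--Buchweitz theory \cite{MSSS10} and weight structures \cite{BondarkoVostokov20}. Its parts (a) and (c) occur for $\P\subseteq\K$ in the proof of \cite[Proposition 2.5]{Chen24a}, and a step of part (b) occurs in that of \cite[Proposition 3.10]{Chen23a}. Our contribution is to apply the dual lemma to $\I\subseteq\A$ and to derive the theorem from \eqref{eq:key}.

One point in the definition of equivalent triples needs care. The category $\J$ occurring there must contain all objects of $\B$ which are direct summands of objects of $\I$. This is its definition in \cite{Chen23a}, from which \cite{Chen24a} takes the equivalence relations, and it is what \cite[Proposition 2.5 (c)]{Chen24a} requires. The wording of \cite{Chen24a} can also be read as defining a smaller category. With that reading the statement is false, cf.~Example~\ref{exm:J}.

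\subsection*{Conventions}
Dg categories are small and linear over a commutative ring $k$. By a quasi-equivalence we mean an isomorphism in their homotopy category $\Hqe$. A dg category is {\em connective} if its morphism complexes have no cohomology in positive degrees. We write $\pretr(\K)$ for the pretriangulated hull of $\K$ and put $\tr(\K)=H^0(\pretr(\K))$.

A {\em subcategory} of a triangulated category $\T$ is full and stable under isomorphisms and finite direct sums. It need not be stable under direct summands. If $\T=H^0(\T_{dg})$ with $\T_{dg}$ pretriangulated, we use the same letter for a subcategory $\X$ and for the corresponding full dg subcategory of $\T_{dg}$. If $\X$ generates $\T$ as a triangulated category, the inclusion induces a quasi-equivalence $\pretr(\X)\simeq\T_{dg}$.

For classes of objects $\X$ and $\Y$, the class $\X\ast\Y$ consists of the objects $T$ which fit into a triangle $X\to T\to Y\to\Sigma X$ with $X\in\X$ and $Y\in\Y$. This product is associative \cite[1.3.10]{BBD82}. A product of subcategories is a subcategory containing each factor, and the empty product is $0$. For a subcategory $\X$, we put
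\begin{align*}
\X^{\perp}&=\{T\mid \Hom(\X,\Sigma^iT)=0\text{ for all }i\geq 1\},\\
\lperp\X&=\{T\mid \Hom(T,\Sigma^i\X)=0\text{ for all }i\geq 1\},\\
\overline{\X}&=\{T\mid T\oplus X\in\X\text{ for some }X\in\X\}.
\end{align*}
The first two are stable under extensions and direct summands. Moreover $\X^\perp$ is stable under $\Sigma$ and $\lperp\X$ under $\Sigma^{-1}$. The third is the closure of $\X$ under kernels of retractions. Rotating split triangles, we see that
\begin{equation}\label{eq:cancel}
T\oplus Y\in\X\text{ and }Y\in\Y\quad\Longrightarrow\quad T\in\X\ast\Sigma\Y\text{ and }T\in\Sigma^{-1}\Y\ast\X.
\end{equation}
A {\em left $\X$-approximation} of $T$ is a morphism from $T$ to an object of $\X$ through which all such morphisms factor. Its restriction to a direct summand of $T$ is again a left $\X$-approximation.

\section{Iyama--Solberg correspondence}
We fix $d\geq 0$ and put $n=d+1$.

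For an exact dg category $\A$, the category $H^0(\A)$ is extriangulated \cite{Chen23,NakaokaPalu19}. Conflations, projectives, injectives and the groups $\mathbb E^i$ of \cite{GNP21} refer to this structure. If $\B$ is an extension-closed subcategory of a pretriangulated dg category, then $\tau_{\leq0}\B$ is a connective exact dg category. Its conflations are given by the triangles with terms in $\B$, and $\mathbb E^1(X,Y)=\Hom(X,\Sigma Y)$, cf.~\cite{Chen23}. The embedding theorem is a converse.

\begin{theorem}[{\cite[Theorem 6.1, Proposition 6.23]{Chen23}, see also \cite[Section 3]{Chen24b}}]\label{thm:embedding}
Let $\A$ be a connective exact dg category. Among the exact morphisms in $\Hqe$ from $\A$ to pretriangulated dg categories, there is a universal one $\A\to\D^b_{dg}(\A)$, whose target is a dg quotient of $\pretr(\A)$. It identifies the extriangulated category $H^0(\A)$ with an extension-closed subcategory of $\D^b(\A)=H^0(\D^b_{dg}(\A))$. For $X,Y\in\A$, it induces isomorphisms
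\[
\Hom_{\D^b(\A)}(X,\Sigma^iY)\cong
\begin{cases}H^i\A(X,Y)&\text{if }i\leq0,\\ \mathbb E^i(X,Y)&\text{if }i\geq1.\end{cases}
\]
\end{theorem}

In formulas inside $\D^b(\A)$, the letter $\A$ stands for this subcategory, which generates $\D^b(\A)$. In particular, $\overline{\A}$ is a full dg subcategory of $\D^b_{dg}(\A)$ and need not be connective.

For $m\geq0$, the subcategory $\Omega^m\A$ of {\em $m$-th syzygies} consists of the objects $X^0\in\A$ which admit conflations
\begin{equation}\label{eq:conflations}
X^j\longrightarrow P^j\longrightarrow X^{j+1},\qquad 0\leq j<m,
\end{equation}
with all $P^j$ projective. Thus $\Omega^{m+1}\A\subseteq\Omega^m\A$. If the $P^j$ belong to a subcategory $\M$, rotation of the triangles gives
\begin{equation}\label{eq:rotate}
X^m\in\M\ast\cdots\ast\Sigma^{m-1}\M\ast\{\Sigma^mX^0\},\qquad
\Sigma^mX^0\in\A\ast\Sigma\M\ast\cdots\ast\Sigma^m\M.
\end{equation}

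\begin{definition}[\cite{Chen24a}]\label{def:AG}
An exact dg category is {\em $d$-minimal Auslander--Gorenstein} if it has enough projectives and each projective $P$ satisfies:
\begin{itemize}
\item[(G)] $\mathbb E^{n+1}(-,P)=0$;
\item[(D)] there are conflations \eqref{eq:conflations} with $m=n$, $X^0=P$ and all $P^j$ projective-injective.
\end{itemize}
\end{definition}

\begin{definition}[\cite{Chen24a}]\label{def:triple}
Let $\K$ be a dg category with $H^0(\K)$ additive. Let $\I\subseteq\P$ be full dg subcategories which are stable under finite direct sums and direct summands in $H^0(\K)$. In $\tr(\K)$, put
\[
\W_m=\K\ast\Sigma\K\ast\cdots\ast\Sigma^m\K,\qquad \B^{(m)}=\W_m\cap\lperp\I.
\]
We call $t=(\K,\P,\I)$ a {\em $d$-precluster tilting triple} if
\begin{itemize}
\item[(1)] $\P$ is connective;
\item[(2)] each object of $\B^{(d)}$ has a left $\I$-approximation;
\item[(3)] $\K\ast\K\subseteq\K$;
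\item[(4)] $\K\subseteq\P^\perp\cap\lperp\P$;
\item[(5)] $\K\subseteq\P\ast\Sigma\K$.
\end{itemize}
\end{definition}

For such a triple, put $\B=\B_t=\B^{(n)}$, $\L=\overline\K$ and $\Q=\overline\P$. By \eqref{eq:cancel} and (4), we have $\Q\subseteq\L\subseteq\B$. Let $\J$ consist of the objects of $\B$ which are direct summands of objects of $\I$.

\begin{definition}[\cite{Chen23a,Chen24a}]\label{def:equ}
Connective exact dg categories $\A$ and $\A'$ are {\em equivalent} if $\overline\A$ and $\overline{\A'}$ are quasi-equivalent. Triples $t$ and $t'$ are {\em equivalent} if some quasi-equivalence $\L\simeq\L'$ takes $\Q$ onto $\Q'$ and $\J$ onto $\J'$.
\end{definition}

For a connective exact dg category $\A$, put $t_\A=(\Omega^n\A,\P_\A,\I_\A)$, where $\P_\A$ and $\I_\A$ are the subcategories of $\D^b(\A)$ formed by the projectives and the projective-injectives of $\A$. By Theorem~\ref{thm:embedding}, these two are quasi-equivalent to the corresponding full dg subcategories of $\A$.

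\begin{theorem}[{\cite[Theorem 2.7]{Chen24a}}]\label{thm:main}
The assignments $\A\mapsto t_\A$ and $t\mapsto\tau_{\leq0}\B_t$ induce mutually inverse bijections between the equivalence classes of connective $d$-minimal Auslander--Gorenstein exact dg categories and those of $d$-precluster tilting triples.
\end{theorem}

The proof is given after Proposition~\ref{prop:triple}. It rests on the following lemma.

\begin{lemma}\label{lem:product}
Let $\P\subseteq\X$ be subcategories of a triangulated category such that $\X$ is extension-closed and $\X\subseteq\P^\perp$. For $m\geq0$, put
\[
\U_m=\Sigma^{-m}\P\ast\cdots\ast\Sigma^{-1}\P\ast\X .
\]
\begin{itemize}
\item[(a)] The subcategory $\U_m$ is extension-closed.
\item[(b)] If $T\in\U_m\cap\P^\perp$, then $T\oplus P\in\X$ for some $P\in\P$.
\item[(c)] If $\X\subseteq\P\ast\Sigma\X$, then $\U_m=\Sigma^{-m}\X\ast\cdots\ast\Sigma^{-1}\X\ast\X$.
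\end{itemize}
Dually, if $\X$ is extension-closed and $\I\subseteq\X\subseteq\lperp\I$, then $\X\ast\Sigma\I\ast\cdots\ast\Sigma^m\I$ is extension-closed and its intersection with $\lperp\I$ is contained in $\overline\X$.
\end{lemma}

\begin{proof}
We use induction on $m$. The case $m=0$ is trivial, so let $m\geq1$. We have $\U_m=\Sigma^{-m}\P\ast\U_{m-1}$.

(a) Since $\Sigma^m\U_m\subseteq\P^\perp$, we have $\Hom(\Sigma^{-m}\P,\Sigma\U_m)=0$. So the triangles defining $\U_m\ast\Sigma^{-m}\P$ split, and this product equals $\U_m$. Hence
\[
\U_m\ast\U_m=\U_m\ast\U_{m-1}=\Sigma^{-m}\P\ast\U_{m-1}\ast\U_{m-1}=\U_m.
\]

(b) Choose a triangle $\Sigma^{-m}P\to T\to U\to\Sigma^{1-m}P$ with $P\in\P$ and $U\in\U_{m-1}$. Its first morphism vanishes, so $U\cong T\oplus\Sigma^{1-m}P$. For $m=1$, this is the claim. For $m\geq2$, we have $\Sigma^{2-m}\P\subseteq\U_{m-1}$. Then \eqref{eq:cancel} and (a) give $T\in\U_{m-1}\ast\Sigma^{2-m}\P\subseteq\U_{m-1}$, and the induction hypothesis applies.

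(c) The assumption says that $\Sigma^{-1}\X\subseteq\Sigma^{-1}\P\ast\X$, whence $\Sigma^{-1}\U_{m-1}\subseteq\U_m$. By induction, $\U_m$ therefore contains $\Sigma^{-j}\X$ for $0\leq j\leq m$. By (a), it contains their product. The other inclusion follows from $\P\subseteq\X$.

The last assertion follows from (a) and (b) in the opposite category.
\end{proof}

\begin{lemma}\label{lem:syzygy}
Let $\A$ be a connective exact dg category with enough projectives, and put $\P=\P_\A$. For $m\geq0$, we have
\[
\Omega^m\A=\A\cap\S_m,\qquad\text{where }\ \S_m=\Sigma^{-m}(\A\ast\Sigma\P\ast\cdots\ast\Sigma^m\P).
\]
\end{lemma}

\begin{proof}
We have $\A\subseteq\P\ast\Sigma\A$ by assumption and $\A\subseteq\P^\perp$ by Theorem~\ref{thm:embedding}. So all parts of Lemma~\ref{lem:product} apply to $\P\subseteq\A$.

The inclusion from left to right is contained in \eqref{eq:rotate}. We prove the other one by induction, starting from $\S_0=\A$. Let $m\geq1$ and $X\in\A\cap\S_m$. As $\S_m=\Sigma^{-1}\S_{m-1}\ast\P$, there is a triangle $X\to P\to Y\to\Sigma X$ with $P\in\P$ and $Y\in\S_{m-1}$. The object $Y$ lies in $\P\ast\Sigma\A\subseteq\P^\perp$ and in $\Sigma^{1-m}\A\ast\cdots\ast\A$. By Lemma~\ref{lem:product} (b) and (c), we have $Y\oplus P'\in\A$ for some $P'\in\P$. Hence $Y\oplus P'\in\A\cap\S_{m-1}=\Omega^{m-1}\A$, and the conflation $X\to P\oplus P'\to Y\oplus P'$ shows that $X\in\Omega^m\A$.
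\end{proof}

\begin{proposition}\label{prop:category}
Let $\A$ be a connective $d$-minimal Auslander--Gorenstein exact dg category. Then $t_\A=(\K,\P,\I)$ is a $d$-precluster tilting triple and \eqref{eq:key} holds. The inclusion of $\K$ induces a quasi-equivalence $\pretr(\K)\simeq\D^b_{dg}(\A)$, which takes $\B_{t_\A}$ onto $\overline\A$.
\end{proposition}

\begin{proof}
We work in $\D^b(\A)$. Since $\I\subseteq\A\subseteq\lperp\I$, the subcategory
\[
\V=\A\ast\Sigma\I\ast\cdots\ast\Sigma^n\I
\]
is extension-closed by the dual part of Lemma~\ref{lem:product}. By (D) and \eqref{eq:rotate}, it contains $\Sigma^j\P$ for $0\leq j\leq n$. Therefore
\begin{equation}\label{eq:V}
\V=\A\ast\Sigma\P\ast\cdots\ast\Sigma^n\P,
\end{equation}
and Lemma~\ref{lem:syzygy} gives $\K=\A\cap\Sigma^{-n}\V$.

It follows that $\K$ contains $\P$ and satisfies (3). The subcategories $\P$ and $\I$ are stable under direct summands in $\A$, hence in $\K$. From $\K\subseteq\A\subseteq\P^\perp$ we get (1) and half of (4). By (G) and dimension shifting, $\mathbb E^i(\A,\P)=0$ for all $i>n$. So $\Sigma^{-n}\A\subseteq\lperp\P$, and \eqref{eq:V} yields the other half, $\K\subseteq\Sigma^{-n}\V\subseteq\lperp\P$. Property (5) holds because $\A$ has enough projectives and $\Omega^{n+1}\A\subseteq\K$.

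Next we prove \eqref{eq:key}, that is, $\W_n=\V$. By Lemma~\ref{lem:product} (a) and (c) for $\P\subseteq\K$, the subcategory $\W_n$ is extension-closed. It contains $\Sigma\I,\ldots,\Sigma^n\I$, and it contains $\A$ by the first formula in \eqref{eq:rotate}. Hence $\V\subseteq\W_n$. For $0\leq j\leq n$ we have $\K\subseteq\Omega^j\A$, so $\Sigma^j\K\subseteq\V$ by the second formula in \eqref{eq:rotate} and by \eqref{eq:V}. Hence $\W_n\subseteq\V$. Since $\A\subseteq\W_n$, the subcategory $\K$ generates $\D^b(\A)$, and so $\pretr(\K)\simeq\D^b_{dg}(\A)$.

For property (2), let $X\in\B^{(d)}$. Then $\Sigma X\in\W_n=\V$, so
\[
X\in(\Sigma^{-1}\A\ast\I)\ast(\Sigma\I\ast\cdots\ast\Sigma^d\I).
\]
As $X\in\lperp\I$, all morphisms from $X$ to objects of the second bracket vanish. Thus $X$ is a direct summand of an object $Y$ which fits into a triangle $\Sigma^{-1}A\to Y\to I\to A$ with $A\in\A$ and $I\in\I$. Since $\Hom(\Sigma^{-1}A,\I)=0$, the morphism $Y\to I$ is a left $\I$-approximation, and so is its restriction to $X$.

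Finally, $\B_{t_\A}=\V\cap\lperp\I$ is contained in $\overline\A$ by the dual part of Lemma~\ref{lem:product}. Conversely, an object $T\in\overline\A$ lies in $\P^\perp\cap\lperp\I$, and in $\Sigma^{-1}\A\ast\A$ by \eqref{eq:cancel}. Lemma~\ref{lem:product} (b) and (c) give $T\oplus P\in\A$ for some $P\in\P$. Hence $T\in\A\ast\Sigma\P\subseteq\V$, and so $T\in\B_{t_\A}$.
\end{proof}

\begin{proposition}\label{prop:triple}
Let $(\K,\P,\I)$ be a $d$-precluster tilting triple. Then
\begin{equation}\label{eq:B}
\B=(\L\ast\Sigma\L\ast\cdots\ast\Sigma^n\L)\cap\lperp\J.
\end{equation}
This subcategory is extension-closed, and $\A=\tau_{\leq0}\B$ is $d$-minimal Auslander--Gorenstein. The canonical morphism $\D^b_{dg}(\A)\to\pretr(\K)$ is a quasi-equivalence, which takes $t_\A$ onto $(\L,\Q,\J)$ and $\overline\A$ onto $\B$.
\end{proposition}

\begin{proof}
By (3), (4) and (5), Lemma~\ref{lem:product} applies to $\P\subseteq\K$ and gives $\W_m=\Sigma^m\U_m$. So $\W_m$ is extension-closed and contained in $\P^\perp$, and $\W_{m+1}=\P\ast\Sigma\W_m$. In particular, $\B$ is extension-closed, the objects of $\Q$ are projective in it, and those of $\J$ are projective-injective. By \eqref{eq:cancel}, both $\L$ and $\Sigma\L$ lie in $\K\ast\Sigma\K$. Hence
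\begin{equation}\label{eq:L}
\W_m=\L\ast\Sigma\L\ast\cdots\ast\Sigma^m\L\qquad\text{for }m\geq1.
\end{equation}
Since $\lperp\I=\lperp\J$, this proves \eqref{eq:B}.

{\em Projectives.} Each $X\in\W_m$ fits into a triangle
\begin{equation}\label{eq:cover}
X'\longrightarrow P\longrightarrow X\longrightarrow\Sigma X'
\end{equation}
with $P\in\P$, where $X'\in\W_{m-1}$ if $m\geq1$ and $X'\in\K$ if $m=0$. If $X\in\lperp\I$, then also $X'\in\lperp\I$. So $\B$ has enough projectives, and each projective is a direct summand of an object of $\P$. We show by induction on $m$ that any $X\in\W_m$ which is a direct summand of an object of $\P$ lies in $\Q$. For such an $X$, the triangle \eqref{eq:cover} splits because $X'\in\P^\perp$. If $m=0$, then $X\in\P$, since $\P$ is stable under direct summands in $\K$. If $m\geq1$, then $X'\in\Q$ by induction, and so $X\in\Q$. Thus $\Q$ is the subcategory of projectives.

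{\em Syzygies and projective-injectives.} Starting from any $X^0\in\L$, we construct triangles
\[
X^m\xrightarrow{\ f^m\ }I^m\longrightarrow X^{m+1}\longrightarrow\Sigma X^m,\qquad 0\leq m\leq d,
\]
where $f^m$ is a left $\I$-approximation and $X^{m+1}\in\B^{(m+1)}$. The morphism $f^m$ exists by (2); for $m=0$, we use that $X^0$ is a direct summand of an object of $\K\subseteq\B^{(d)}$. Its cone lies in $\W_{m+1}$ by \eqref{eq:L}. It lies in $\lperp\I$ by the long exact sequence, since $X^m$ and $I^m$ do and $f^m$ is an approximation.

These triangles are conflations of $\B$. They show that the objects of $\L$ are $n$-th syzygies and, as $\Q\subseteq\L$, that (D) holds. If $X^0$ is projective-injective, the first one splits, so $X^0\in\J$. Conversely, an $n$-th syzygy $X$ lies in $\P^\perp$, and by rotation and \eqref{eq:L} it satisfies
\[
\Sigma^nX\in\B\ast\Sigma\Q\ast\cdots\ast\Sigma^n\Q\subseteq\W_n=\Sigma^n\U_n.
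\]
So $X\in\L$ by Lemma~\ref{lem:product} (b).

{\em The derived category.} By Theorem~\ref{thm:embedding}, the exact morphism $\A\to\pretr(\K)$ extends to $\D^b_{dg}(\A)$. For $X,Y\in\B$, the induced map
\[
\Hom_{\D^b(\A)}(X,\Sigma^iY)\longrightarrow\Hom_{\tr(\K)}(X,\Sigma^iY)
\]
is bijective if $i\leq0$. For $i\geq1$, choose a conflation \eqref{eq:cover}. In both categories $\Hom(P,\Sigma^iY)$ vanishes, so that $\Hom(X,\Sigma^iY)$ is the cokernel of
\[
\Hom(P,\Sigma^{i-1}Y)\longrightarrow\Hom(X',\Sigma^{i-1}Y).
\]
By induction, the map is bijective for all $i$. Since the objects of $\B$ generate both categories, we obtain a quasi-equivalence. We have seen that it takes $t_\A$ onto $(\L,\Q,\J)$.

Condition (G) now follows, because $\Hom(\W_n,\Sigma^{n+1}\Q)=0$ by (4). So Proposition~\ref{prop:category} applies to $\A$. It identifies $\overline\A$ with the right hand side of \eqref{eq:B}, that is, with $\B$.
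\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that two $d$-precluster tilting triples $t$ and $t'$ are equivalent if and only if $\B_t$ and $\B_{t'}$ are quasi-equivalent. Each of $\L$ and $\B_t$ generates $\tr(\K)$. So a quasi-equivalence $\L\simeq\L'$ or $\B_t\simeq\B_{t'}$ extends to a quasi-equivalence $\pretr(\K)\simeq\pretr(\K')$. If the latter takes $(\L,\Q,\J)$ onto $(\L',\Q',\J')$, then it takes $\B_t$ onto $\B_{t'}$ by \eqref{eq:B}. If it takes $\B_t$ onto $\B_{t'}$, then it identifies their conflations, and therefore their $n$-th syzygies, projectives and projective-injectives. By Proposition~\ref{prop:triple}, it then takes $(\L,\Q,\J)$ onto $(\L',\Q',\J')$. This proves the claim.

By Proposition~\ref{prop:triple}, we have $\overline{\tau_{\leq0}\B_t}\simeq\B_t$. So the claim says that $t\mapsto\tau_{\leq0}\B_t$ is well defined and injective on equivalence classes. By Proposition~\ref{prop:category}, it sends the class of $t_\A$ to that of $\A$. Hence it is bijective, and its inverse is induced by $\A\mapsto t_\A$.
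\end{proof}

\begin{example}\label{exm:J}
One cannot replace $\J$ by $\overline\I$ in Definition~\ref{def:equ}. Let $k$ be a field and let $S$ and $T$ be the two simple modules over $k\times k$. Consider the following categories of finite-dimensional modules, viewed as dg categories concentrated in degree zero:
\begin{align*}
\P&=\{S^a\oplus T^b\mid a\text{ is even or }b\geq1\},&\I&=\{S^a\mid a\text{ is even}\},\\
\P'&=\{S^a\oplus T^b\mid a,b\geq0\},&\I'&=\{S^a\mid a\geq0\}.
\end{align*}
Then $\I$ is stable under direct summands in $\P$, and so is $\I'$ in $\P'$. We have $\overline\P=\P'$, and $\tr(\P)=\tr(\P')$ is the bounded derived category of $k\times k$. Both $(\P,\P,\I)$ and $(\P',\P',\I')$ are $d$-precluster tilting: property (2) holds since morphism spaces are finite-dimensional, and the other properties are immediate. The two triples have the same category $\B$, by \eqref{eq:L} and since $\lperp\I=\lperp\I'$. However, $\overline\I=\I$ is not equivalent to $\overline{\I'}=\I'$, because only the latter has an object with endomorphism algebra $k$. For both triples we have $\J=\I'$, in accordance with Theorem~\ref{thm:main}.

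The distinction disappears for triples in which retractions in $H^0(\P)$ have kernels. In this case $\Q=\P$ and $\J=\overline\I=\I$.
\end{example}

\begin{remark}
Condition (G) was used only to obtain $\K\subseteq\lperp\P$. This inclusion was in turn used only to obtain (G) and $\K\subseteq\lperp\I$. So the same proof classifies all connective exact dg categories with enough projectives and dominant dimension at least $d+1$. They correspond to the triples of Definition~\ref{def:triple} with (4) weakened to $\K\subseteq\P^\perp\cap\lperp\I$.
\end{remark}

\end{document}
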